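\documentclass[a4paper, 10pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\onu}{\overline{\nu}}
\newcommand{\equi}{\mathop{\sim}\limits_{t\rightarrow+\infty}}

\begin{document}

\begin{center}
{\LARGE \textbf{Commute times and the penalization\\[.15cm] of null recurrent diffusions}}
\vspace{.8cm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract:}
We give a short proof of Profeta's theorems on the penalization of a null recurrent diffusion by a predictable process taken at the last passage time at a level $a$. The analysis reduces to a two-sided bound on the truncated mean of the commute time between two points, obtained by counting excursions. No Laplace transform, spectral theory or transition density is needed.\\

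\textbf{Keywords:} Penalization, null recurrent diffusions, commute time, excursion theory.

\section{Introduction}

\subsection{Notation}

Let $(X_t,t\geq0)$ be the coordinate process on $\Omega:=\mathcal{C}(\R_+\to\R_+)$. We write $(\F_t,t\geq 0)$ for its natural filtration, $\F_\infty$ for the $\sigma$-field it generates, and $(\theta_t,t\geq0)$ for the shifts. Under $\Pb_x$, $X$ is a regular diffusion started from $x$, for which $0$ is instantaneously reflecting and $+\infty$ is natural. Its generator is $\frac{d}{dm}\frac{d}{ds}$, where the scale function $s$ vanishes at $0$ and the speed measure $m$ has no atoms. We assume that $X$ is null recurrent, that is, $s(+\infty)=m(\R_+)=+\infty$.

For $a\geq0$, let $L^a$ be the local time at $a$, normalized as an occupation density with respect to $m$, and let $\nu^{(a)}$ be the L\'evy measure of its inverse. We put
$$\onu^{(a)}(t):=\nu^{(a)}([t,+\infty[),\qquad V_a(t):=\int_0^t\onu^{(a)}(u)\,du,$$
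and we omit the index when $a=0$. We write $\nu\in\mathcal{R}$ if $\onu$ is regularly varying at $+\infty$ with index $-\beta$ for some $\beta\in\,]0,1[$. We write $\nu\in\mathcal{L}$ if $\onu(t+u)\sim\onu(t)$ as $t\to+\infty$ for every $u$. Finally, with $\sup\emptyset=0$,
$$T_a:=\inf\{u\geq0;\,X_u=a\},\quad g_a^{(t)}:=\sup\{u\leq t;\,X_u=a\},\quad g_a:=\sup\{u\geq0;\,X_u=a\}.$$

\subsection{Motivations}

\begin{defi}
Let $(\Gamma_t,t\geq0)$ be a non-negative process with $0<\E_x[\Gamma_t]<\infty$ for large $t$. It satisfies the penalization principle, with limit a probability $\Q$ on $(\Omega,\F_\infty)$, if
$$\forall r\geq0,\ \forall\Lambda\in\F_r,\qquad \lim_{t\to+\infty}\frac{\E_x[1_\Lambda\Gamma_t]}{\E_x[\Gamma_t]}=\Q(\Lambda).$$
\end{defi}

Roynette, Vallois and Yor established this principle for many Brownian functionals, see \cite{RVY}. Najnudel, Roynette and Yor \cite{NRY} then described a large family of such limits by a single $\sigma$-finite measure. For diffusions, Salminen and Vallois \cite{SV} treated functions of the local time when $\nu$ is subexponential, and Najnudel and Nikeghbali \cite{NN} treated decreasing weights when $m$ has a density with power growth. Profeta \cite{Pro} considered a predictable process taken at time $g_a^{(t)}$. He obtained a penalization theorem for $\nu\in\mathcal R$ and an integrated version for $\nu\in\mathcal L$.

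His proof starts from the joint law of $(g_a^{(t)},X_t)$ and from a decomposition of the path into bridges. The case $\nu\in\mathcal R$ then uses Krein's representation of the resolvent and a Tauberian theorem for Laplace transforms. The case $\nu\in\mathcal L$ uses convolution estimates, properties of the transition density, and a martingale identified by a Wronskian computation. Later, Yano and Yano \cite{YY} and Profeta, Yano and Yano \cite{PYY} showed that no assumption on $\nu$ is needed for weights $1_{\{T_0>t\}}$ and $f(L^0_t)$ when $t$ is replaced by a suitable random time. For exponential times, they combine excursion theory with an eigenfunction analysis of the resolvent.

The purpose of this note is to prove Profeta's theorems without these analytic tools. Let $C$ be the time needed to go from $a$ to $b$ and back. Counting excursions away from $a$ shows that
\begin{equation}\label{eq:idea}
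\E_a[C\wedge t]\equi|s(b)-s(a)|\,V_a(t).
\end{equation}
The left-hand side is symmetric in $a$ and $b$, so $V_a\sim V_b$. The upward part of the trip has finite mean, so (\ref{eq:idea}) also gives the asymptotics of the downward hitting time. No other estimate on the diffusion is required.

Relation (\ref{eq:idea}) is a truncated form of the commute time identity of Chandra, Raghavan, Ruzzo, Smolensky and Tiwari \cite{CRRST}. The equivalence $V_a\sim V_b$ has analogues in the ratio limit theorems for recurrent chains \cite{Por} and in the theory of wandering rates \cite{Aar}. We also borrow two techniques. The compensation formula is applied to penalizations in \cite{SV,PYY}. Passing to the limit in the Markov property, with the scale function as dominating function, is done in \cite{YY}.

\subsection{Statement of the main results}

Fix $a,x\geq0$ and a non-negative, finite, predictable process $(F_t,t\geq0)$ such that
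$$0<\E_x\left[\int_0^{+\infty}F_u\,dL^a_u\right]<\infty.$$
The variable $F_0$ is $\Pb_x$-a.s.\ constant, and we identify it with its value. We set
$$h(y):=(s(y)-s(a))^+,\qquad I_t:=\int_0^tF_{g_a^{(v)}}\,dv,\qquad K:=F_0\,h(x)+\E_x\left[\int_0^{+\infty}F_u\,dL^a_u\right],$$
$$M_t:=F_{g_a^{(t)}}\,h(X_t)+\E_x\left[\int_t^{+\infty}F_u\,dL^a_u\,\Big|\,\F_t\right].$$
The next two statements are Theorems 2 and 5 of \cite{Pro} (arXiv numbering), without the assumption $\nu\in\mathcal L$ made there for $I_t$.

\begin{theorem}\label{theo:equi}\
\begin{enumerate}
\item As $t\to+\infty$, we have $V_a(t)\sim V(t)$ and $\E_x[I_t]\sim K\,V(t)$.
\item If $\nu\in\mathcal R$, then $\onu^{(a)}(t)\sim\onu(t)$. If moreover $F$ is non-increasing, then $\E_x\big[F_{g_a^{(t)}}\big]\sim K\,\onu(t)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{theo:penal}
Suppose that
\begin{enumerate}[$a)$]
\item either $\Gamma_t=I_t$,
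\item or $\nu\in\mathcal R$, $F$ is non-increasing and $\Gamma_t=F_{g_a^{(t)}}$.
\end{enumerate}
Then $\Gamma$ satisfies the penalization principle, with the same limit $\Q_x^{(F)}$ in both cases. Moreover:
\begin{enumerate}
\item $M$ is a $\Pb_x$-martingale, and $\Q^{(F)}_{x|\F_t}=K^{-1}M_t\cdot\Pb_{x|\F_t}$ for every $t\geq0$.
\item Under $\Q_x^{(F)}$:
\begin{enumerate}[i)]
\item $g_a<+\infty$ a.s.;
\item given $g_a$, the processes $(X_t,t\leq g_a)$ and $(X_{g_a+t},t\geq0)$ are independent;
\item $X_{g_a+t}\to+\infty$ a.s., and the law of $(X_{g_a+t},t\geq0)$ given $g_a$ does not depend on $F$. It is $\Pb_a^{\uparrow}$ on $\{g_a>0\}$ and $\Pb_x^{\uparrow}$ on $\{g_a=0\}$, these laws being defined in Lemma \ref{lem:up}.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
The conditioning on $g_a$ in $iii)$ is the meaning given to this point in \cite[Remark 22]{Pro}. It is superfluous when $x\leq a$. It is needed when $x>a$, because $\Q_x^{(F)}(g_a=0)=F_0h(x)/K$ depends on $F$.
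\end{remark}

\subsection{Organization}

\begin{enumerate}[$\bullet$]
\item Section 2 lists the four textbook facts on which we rely.
\item Section 3 proves (\ref{eq:idea}) and deduces Theorem \ref{theo:equi}.
\item Section 4 reads off the penalization principle and Point 1 of Theorem \ref{theo:penal}.
\item Section 5 identifies $\Q_x^{(F)}$ explicitly, which gives Point 2.
\end{enumerate}

\section{Preliminaries}

\noindent$\bullet$ \textbf{The Green function} (\cite[Chap.~II]{BS}). If $y$ and $z$ lie on the same side of $b$, then
$$\E_y[L^z_{T_b}]=|s(y)-s(b)|\wedge|s(z)-s(b)|,$$
and otherwise this expectation is zero. Taking $y=z$, or integrating against $m(dz)$, gives
\begin{equation}\label{eq:green}
\E_a[L^a_{T_b}]=|s(b)-s(a)|,\qquad \E_y[T_b]<\infty\ \text{ if }y<b,\qquad \E_y[T_b]=\infty\ \text{ if }y>b.
\end{equation}

\noindent$\bullet$ \textbf{Excursions away from $a$} (\cite[Chap.~III]{Blu}, \cite{Mai}). Let $G$ be the set of left endpoints of the components of $\{t>T_a;\,X_t\neq a\}$. For $\gamma\in G$, let $e_\gamma\in\Omega$ be the path $X_{\gamma+\cdot}$ stopped when it returns to $a$. Put $\zeta(e):=\inf\{t>0;\,e(t)=a\}$ and $\zeta_\gamma:=\zeta(e_\gamma)$.

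The It\^o measure $\n$ is a $\sigma$-finite measure carried by the paths which start from $a$ and are stopped at $\zeta\in\,]0,+\infty[$. Under $\n$, the process $(X_t,t>0)$ is Markov with the transitions of the diffusion stopped at $T_a$, and $\zeta$ is distributed according to $\nu^{(a)}$. In particular,
$$\n(\zeta\wedge t)=V_a(t)<\infty.$$
If $Z_u(\omega,e)\geq0$ is measurable for the product of the predictable $\sigma$-field and $\F_\infty$, the compensation formula states that, for every $y\geq 0$,
\begin{equation}\label{eq:comp}
\E_y\Big[\sum_{\gamma\in G}Z_\gamma(X,e_\gamma)\Big]=\E_y\left[\int_0^{+\infty}dL^a_u\int Z_u(X,e)\,\n(de)\right].
\end{equation}
Since $L^a$ is continuous, a fixed time is a.s.\ not in $G$. Since $m(\{a\})=0$, the set $\{t;\,X_t=a\}$ is a.s.\ Lebesgue-null.\\

\noindent$\bullet$ \textbf{Extension} (\cite[Theorem 1.3.5]{StV}). A consistent family of probabilities on the $\sigma$-fields $\F_t$, $t>0$, extends uniquely to $\F_\infty$.\\

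\noindent$\bullet$ \textbf{Integrating a regularly varying function} (\cite[Proposition 1.5.8]{BGT}). If $\nu\in\mathcal R$, then for every $\lambda>0$,
\begin{equation}\label{eq:kar}
\lim_{t\to+\infty}\frac{V(\lambda t)}{t\,\onu(t)}=\frac{\lambda^{1-\beta}}{1-\beta}.
\end{equation}

\section{Study of asymptotics}

The function $V_a$ is non-decreasing and concave, with $V_a(0)=0$. Hence, for $0\leq u\leq t$,
\begin{equation}\label{eq:shift}
\left(1-\frac ut\right)V_a(t)\leq V_a(t-u)\leq V_a(t),
\end{equation}
so that a fixed time shift does not change its asymptotics.

\subsection{The truncated commute time}

\begin{lemma}\label{lem:key}\
\begin{enumerate}[$i)$]
\item As $t\to+\infty$, we have $V_a(t)\to+\infty$ and $V_a(t)\sim V(t)$.
\item If $\rho$ is a measure on $\R_+$ such that $\int\E_y[T_a\wedge1]\,\rho(dy)<\infty$, then
$$\lim_{t\to+\infty}\frac1{V_a(t)}\int\E_y[T_a\wedge t]\,\rho(dy)=\int h\,d\rho\ \in[0,+\infty].$$
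\end{enumerate}
\end{lemma}

\begin{proof}
Let $b\neq a$ and $C:=T_b+T_a\circ\theta_{T_b}$. Under $\Pb_a$, the time $C$ is the total length of the excursions which start before $T_b$. For $r\in\,]0,+\infty]$, put
$$S_r:=\sum_{\gamma\in G,\ \gamma\leq T_b\wedge r}\zeta_\gamma\wedge t .$$
By (\ref{eq:comp}), $\E_a[S_r]=\E_a[L^a_{T_b\wedge r}]\,V_a(t)$. On the one hand, $C\wedge t\leq S_\infty$ by subadditivity of $v\mapsto v\wedge t$. On the other hand, $S_r\leq r+C\wedge t$ for finite $r$: all the excursions counted in $S_r$ lie in $[0,r]$, except at most one, whose length is at most $C$. Taking expectations and using (\ref{eq:green}), we get
\begin{equation}\label{eq:key}
\E_a[L^a_{T_b\wedge r}]\,V_a(t)-r\ \leq\ \E_a[C\wedge t]\ \leq\ |s(b)-s(a)|\,V_a(t).
\end{equation}
By the strong Markov property, $C$ is the sum of two independent variables, distributed as $T_b$ under $\Pb_a$ and as $T_a$ under $\Pb_b$. One of them has infinite mean, so the upper bound forces $V_a(t)\to+\infty$. Dividing (\ref{eq:key}) by $V_a(t)$ and letting $t$, then $r$, tend to $+\infty$ proves (\ref{eq:idea}). The law of $C$ is unchanged when $a$ and $b$ are exchanged, so $V_a\sim V_b$. This gives $i)$.

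To prove $ii)$, we split $\rho$ at $a$. For $b>a$,
$$\E_a[C\wedge t]-\E_a[T_b]\ \leq\ \E_b[T_a\wedge t]\ \leq\ \E_a[C\wedge t],\qquad\text{with }\E_a[T_b]<\infty.$$
By (\ref{eq:idea}) and (\ref{eq:key}), the ratio $\E_b[T_a\wedge t]/V_a(t)$ tends to $h(b)$ and never exceeds $h(b)$. By Fatou's lemma, its integral over $]a,+\infty[$ tends to $\int h\,d\rho$. For $b\leq a$, the Markov property at time $1$ gives
$$\E_b[T_a]\leq\E_b[T_a\wedge1]+\Pb_b(T_a>1)\,\E_0[T_a]\leq(1+\E_0[T_a])\,\E_b[T_a\wedge1].$$
The integral of $\E_b[T_a\wedge t]$ over $[0,a]$ is therefore bounded in $t$, hence negligible compared with $V_a(t)$.
\end{proof}

\subsection{Proof of Point 1 of Theorem \ref{theo:equi}}

We include an event $\Lambda$ in the computation, since this will also give the penalization principle.

\begin{proposition}\label{prop:main}
For every $r\geq0$ and $\Lambda\in\F_r$,
$$\lim_{t\to+\infty}\frac{\E_x[1_\Lambda I_t]}{V(t)}=\E_x[1_\Lambda M_r].$$
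\end{proposition}

\begin{proof}
From time $r$ until the next visit to $a$, we have $g_a^{(v)}=g_a^{(r)}$. During an excursion which starts at $\gamma$, we have $g_a^{(v)}=\gamma$. Thus, a.s.,
$$I_{r+t}-I_r=F_{g_a^{(r)}}\,\big((T_a\circ\theta_r)\wedge t\big)+\sum_{\gamma\in G,\ r<\gamma\leq r+t}F_\gamma\,\big(\zeta_\gamma\wedge(r+t-\gamma)\big).$$
Multiply by $1_\Lambda$, apply the Markov property to the first term, and apply (\ref{eq:comp}) to the second. With $\rho(dy):=\E_x\big[1_\Lambda F_{g_a^{(r)}};\,X_r\in dy\big]$, this gives
\begin{equation}\label{eq:dec}
\E_x[1_\Lambda(I_{r+t}-I_r)]=\int\E_y[T_a\wedge t]\,\rho(dy)+\E_x\left[1_\Lambda\int_r^{r+t}F_u\,V_a(r+t-u)\,dL^a_u\right].
\end{equation}
The case $r=0$ shows that $\E_x[I_t]\leq F_0\,t+K\,V_a(t)<\infty$ for all $t$. The case $t=1$ then shows that $\rho$ satisfies the hypothesis of Lemma \ref{lem:key}.

Divide (\ref{eq:dec}) by $V_a(t)$ and let $t\to+\infty$. By Lemma \ref{lem:key}, the first term on the right tends to $\E_x\big[1_\Lambda F_{g_a^{(r)}}h(X_r)\big]$. By (\ref{eq:shift}) and dominated convergence, the second tends to $\E_x\big[1_\Lambda\int_r^{+\infty}F_u\,dL^a_u\big]$. These limits add up to $\E_x[1_\Lambda M_r]$. The result follows because $\E_x[I_r]<\infty$ and $V_a(t)\sim V(r+t)\to+\infty$.
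\end{proof}

Since $\E_x[M_0]=K$, Point 1 follows from Lemma \ref{lem:key} $i)$ and from the case $r=0$, $\Lambda=\Omega$. \qed

\begin{remark}
The assumption $\nu\in\mathcal L$ was not used, and it is in fact automatic. Indeed, $\onu$ is completely monotone (see \cite[Section 3]{SV}), hence log-convex. So $\onu(t+1)/\onu(t)$ increases to a limit, which must be $1$ because $V(t)\to+\infty$.
\end{remark}

\subsection{Proof of Point 2 of Theorem \ref{theo:equi}}

We use the classical monotone density argument (see \cite[Theorem 1.7.2]{BGT}). Let $\nu\in\mathcal R$, and let $f\geq0$ be non-increasing on $]0,+\infty[$. We claim that, for $c\in[0,+\infty[$,
\begin{equation}\label{eq:mono}
\frac1{V(t)}\int_0^tf(v)\,dv\xrightarrow[t\to+\infty]{}c\qquad\Longrightarrow\qquad\frac{f(t)}{\onu(t)}\xrightarrow[t\to+\infty]{}c.
\end{equation}
Indeed, for every $\lambda>0$, monotonicity gives $\int_0^{\lambda t}f-\int_0^tf\leq(\lambda-1)\,t f(t)$. Divide by $t\,\onu(t)$ and use (\ref{eq:kar}). The number
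$$c\,\frac{\lambda^{1-\beta}-1}{(1-\beta)(\lambda-1)}$$
is then a lower bound for $\liminf f/\onu$ if $\lambda>1$, and an upper bound for $\limsup f/\onu$ if $\lambda<1$. Letting $\lambda\to1$ proves (\ref{eq:mono}).

Taking $f=\onu^{(a)}$ gives $\onu^{(a)}\sim\onu$. Now let $F$ be non-increasing and $\Lambda\in\F_r$. The function $f(t)=\E_x\big[1_\Lambda F_{g_a^{(t)}}\big]$ is non-increasing and bounded by $F_0$, so Proposition \ref{prop:main} and (\ref{eq:mono}) give
\begin{equation}\label{eq:R}
\lim_{t\to+\infty}\frac{\E_x\big[1_\Lambda F_{g_a^{(t)}}\big]}{\onu(t)}=\E_x[1_\Lambda M_r].
\end{equation}
The case $r=0$, $\Lambda=\Omega$ completes the proof. \qed

\section{The penalization principle}

Let $\Lambda\in\F_r$ and $r'\geq r$. Proposition \ref{prop:main} applies both with $r$ and with $r'$, and its left-hand side involves neither. Hence $\E_x[1_\Lambda M_{r'}]=\E_x[1_\Lambda M_r]$, and $M$ is a martingale with mean $K\in\,]0,+\infty[$. The probabilities $K^{-1}M_r\cdot\Pb_{x|\F_r}$ are therefore consistent, and we call $\Q_x^{(F)}$ their extension to $\F_\infty$. By Proposition \ref{prop:main} in case $a)$, and by (\ref{eq:R}) in case $b)$,
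$$\lim_{t\to+\infty}\frac{\E_x[1_\Lambda\Gamma_t]}{\E_x[\Gamma_t]}=\frac{\E_x[1_\Lambda M_r]}{K}=\Q_x^{(F)}(\Lambda).$$
This proves the penalization principle and Point 1 of Theorem \ref{theo:penal}. \qed

\section{An integral representation of $\Q_x^{(F)}$}

We need the diffusion conditioned to stay above $a$. This process is well known (see \cite{SVY,YY}), and Lemma \ref{lem:key} gives a quick construction of it. Put $\n_a:=\n$. For $y>a$, let $\n_y$ be the law of $X_{\cdot\wedge T_a}$ under $\Pb_y$, divided by $h(y)$.

\begin{lemma}\label{lem:up}
For every $y\geq a$, there is a probability $\Pb_y^\uparrow$ on $(\Omega,\F_\infty)$ such that
$$\Pb^\uparrow_{y|\F_r}=h(X_r)\cdot\n_{y|\F_r}\qquad(r>0).$$
Under $\Pb_y^\uparrow$, a.s., $X_0=y$, $X_t>a$ for all $t>0$, and $X_t\to+\infty$.
\end{lemma}

\begin{proof}
Let $r>0$ and $\rho(dz):=\n_y(X_r\in dz,\,\zeta>r)$. By the Markov property,
$$\n_y\big(\zeta\wedge(r+t)\big)=\n_y(\zeta\wedge r)+\int\E_z[T_a\wedge t]\,\rho(dz),$$
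and all three terms are finite. The left-hand side is equivalent to $V_a(t)$ as $t\to+\infty$. This follows from (\ref{eq:shift}) if $y=a$, and from (\ref{eq:shift}) and Lemma \ref{lem:key} applied to $\delta_y$ if $y>a$. Applying Lemma \ref{lem:key} to $\rho$, we obtain $\n_y(h(X_r))=1$.

In particular, $\E_z[h(X_{r\wedge T_a})]=h(z)$ for $z>a$, and this identity is trivial for $z\leq a$. By the Markov property, the probabilities $h(X_r)\cdot\n_{y|\F_r}$ are therefore consistent, and they extend to $\F_\infty$.

Under $\n_y$, paths start from $y$, are continuous and are stopped at $\zeta$. So $X_r>a$ implies $X>a$ on $]0,r]$, which gives the first two path properties. Next, for $1\leq r\leq t$ and $\Lambda\in\F_r$,
$$\E_y^\uparrow\left[\frac{1_\Lambda}{h(X_t)}\right]=\n_y(\Lambda\cap\{X_t>a\}).$$
The right-hand side is non-increasing in $t$. It is at most $\n_y(\zeta>t)$, which is finite and tends to $0$. Thus $(1/h(X_t),t\geq1)$ is a positive continuous supermartingale whose mean tends to $0$. It converges a.s.\ to $0$, so $X_t\to+\infty$.
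\end{proof}

For $u\geq0$ and $\omega,e\in\Omega$ with $\omega(u)=e(0)$, let $\omega\circ_ue$ be the path equal to $\omega$ on $[0,u]$ and to $e(\cdot-u)$ afterwards. If $\omega(u)\neq e(0)$, a case which plays no role below, let it be $\omega(\cdot\wedge u)$. The next formula is that of \cite[Theorem 21]{Pro}, written with local time instead of bridges. It goes back to \cite{NRY}.

\begin{theorem}\label{theo:IQ}
For every $\Lambda\in\F_\infty$,
\begin{equation}\label{eq:IQ}
K\,\Q_x^{(F)}(\Lambda)=F_0\,h(x)\,\Pb_x^\uparrow(\Lambda)+\E_x\left[\int_0^{+\infty}F_u\;\Pb_a^\uparrow\big(\{e;\,X\circ_ue\in\Lambda\}\big)\,dL^a_u\right],
\end{equation}
where the first term on the right is $0$ if $x\leq a$.
\end{theorem}

\begin{proof}
Both sides are measures of mass $K$, so it is enough to take $\Lambda\in\F_t$ with $t>0$. We cut the right-hand side into three parts.

\noindent$\bullet$ By the definition of $\Pb_x^\uparrow$, the first term equals $\E_x\big[1_\Lambda F_{g_a^{(t)}}h(X_t);\,T_a>t\big]$. This also holds for $x\leq a$, when both quantities vanish.

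\noindent$\bullet$ For $u<t$, the event $\{e;\,X\circ_ue\in\Lambda\}$ belongs to $\F_{t-u}$. By the definition of $\Pb_a^\uparrow$ and by (\ref{eq:comp}), the integral over $[0,t[$ contributes
\begin{multline*}
\E_x\left[\int_0^tF_u\,dL^a_u\int1_\Lambda(X\circ_ue)\,h(e(t-u))\,\n(de)\right]\\
=\E_x\Big[\sum_{\gamma\in G,\ \gamma<t}F_\gamma\,1_\Lambda(X\circ_\gamma e_\gamma)\,h(e_\gamma(t-\gamma))\Big].
\end{multline*}
Since $h(a)=0$, only an excursion straddling $t$ can give a non-zero term. For that excursion, $\gamma=g_a^{(t)}$ and $X\circ_\gamma e_\gamma=X$ on $[0,t]$. The contribution is thus $\E_x\big[1_\Lambda F_{g_a^{(t)}}h(X_t);\,T_a\leq t\big]$.

\noindent$\bullet$ For $u\geq t$, we have $1_\Lambda(X\circ_ue)=1_\Lambda(X)$. The integral over $[t,+\infty[$ therefore contributes $\E_x\big[1_\Lambda\int_t^{+\infty}F_u\,dL^a_u\big]$.

\noindent The three parts add up to $\E_x[1_\Lambda M_t]=K\,\Q_x^{(F)}(\Lambda)$.
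\end{proof}

\begin{proof}[Proof of Point 2 of Theorem \ref{theo:penal}]
We examine the two terms of (\ref{eq:IQ}), using Lemma \ref{lem:up}.

Under the first term, the path never visits $a$. Hence $g_a=0$, the path up to $g_a$ reduces to the point $x$, and the path after $g_a$ has law $\Pb_x^\uparrow$.

Under the second term, the path is $X\circ_ue$, where the triple $(X,u,e)$ is distributed according to the product measure
$$\big(\Pb_x(dX)\,F_u\,dL^a_u\big)\otimes\Pb_a^\uparrow(de).$$
Almost everywhere, $0<u<+\infty$, $X_u=a$, and $e$ never returns to $a$. Hence $g_a=u$. The path up to $g_a$ is a function of $(X,u)$, while the path after $g_a$ is $e$, which is independent of $(X,u)$ and has law $\Pb_a^\uparrow$.

The two terms are thus the restrictions of $K\,\Q_x^{(F)}$ to $\{g_a=0\}$ and to $\{0<g_a<+\infty\}$. This proves $i)$, $ii)$ and the description of the conditional law in $iii)$. Finally, paths tend to $+\infty$ under both $\Pb_x^\uparrow$ and $\Pb_a^\uparrow$.
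\end{proof}

\end{document}
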